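\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\dM}{{\partial M}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}

\begin{document}

\title[Partial data uniqueness for Maxwell equations]{A short proof of partial data uniqueness for Maxwell equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chung, Ola, Salo and Tzou proved that the permittivity and permeability of an admissible manifold are determined by time-harmonic measurements in which the magnetic field is observed only near a front face of the boundary. We give a short proof of this theorem that works directly with the electric and magnetic fields. The main step is a Carleman estimate for the div-curl system, obtained by using one integration by parts inequality twice. The parameters only need to agree to first order at the boundary.
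\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the partial data theorem of Chung, Ola, Salo and Tzou \cite{COST} for the Maxwell system. We work in the Riemannian setting of that article, which includes bounded domains in $\R^3$.

Fix a frequency $\omega>0$ and a compact oriented Riemannian $3$-manifold $(M,g)$ with smooth boundary. Given complex functions $\eps,\mu\in C^3(M)$ with positive real parts, the Maxwell equations for a pair of complex $1$-forms are
\begin{equation}\label{maxwell}
*dE=i\omega\mu H,\qquad *dH=-i\omega\eps E.
\end{equation}
Let $t$ denote pullback to $\dM$. The measurements associated with an open set $\Gamma\subset\dM$ are
\[
C^{\dM,\Gamma}=\{(tE,\,tH|_\Gamma)\,;\,(E,H)\in H^2(M,\Lambda^1M)^2\text{ solves \eqref{maxwell}}\},
\]
and the question is whether they determine $\eps$ and $\mu$. The frequency is allowed to be resonant.

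For $\Gamma=\dM$, uniqueness in Euclidean domains is due to Ola, P\"aiv\"arinta and Somersalo \cite{OPS}; see also \cite{CP,OS}. Kenig, Salo and Uhlmann \cite{KSaU} extended it to the following class of manifolds from \cite{DKSaU}.

\begin{defn}
A compact surface $(M_0,g_0)$ is \emph{simple} if its boundary is strictly convex and each exponential map $\exp_p$ is a diffeomorphism from its domain onto $M_0$. The manifold $(M,g)$ is \emph{admissible} if $M\subset\R\times M_0$ and $g=c\,(dx_1^2+g_0)$, with $(M_0,g_0)$ simple and $c$ smooth and positive.
\end{defn}

If $\nu$ is the outer unit normal, the front face for the weight $x_1$ is
\[
F=\{p\in\dM\,;\,\langle dx_1,\nu\rangle\ge0\text{ at }p\}.
\]

\begin{theorem}\label{main}
Let $(M,g)$ be admissible, let $\omega>0$, and let $\eps_j,\mu_j\in C^3(M)$, $j=1,2$, have positive real parts. Assume that $\eps_1-\eps_2$ and $\mu_1-\mu_2$ vanish on $\dM$ together with their first derivatives. If $C_1^{\dM,\tilde F}=C_2^{\dM,\tilde F}$ for an open set $\tilde F\subset\dM$ containing $F$, then $\eps_1=\eps_2$ and $\mu_1=\mu_2$ in $M$.
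\end{theorem}

This is \cite[Theorem 1.1]{COST}, except that the boundary agreement is assumed there to second order. As in \cite{COST}, a change of variables gives a Euclidean statement.

\begin{theorem}\label{main2}
Let $\Omega\subset\R^3$ be a bounded smooth domain, and let $x_0$ lie outside the convex hull of $\overline\Omega$. Then Theorem \ref{main} holds for $M=\overline\Omega$ with the Euclidean metric and with $F=\{x\in\partial\Omega\,;\,(x-x_0)\cdot\nu(x)\le0\}$.
\end{theorem}

The proof in \cite{COST} embeds \eqref{maxwell} in a Dirac system on graded forms and pairs two kinds of complex geometrical optics (CGO) solutions. One kind comes from the weighted space theory of \cite{KSaU}. The other lies only in $H^{-1}$ and needs its own trace theory. It is built from the Carleman estimate of \cite{CST} for the Hodge Laplacian, whose proof combines the Fourier analytic methods of \cite{Ch} with an induction on the degree of the form. The argument ends with the attenuated ray transform and a unique continuation theorem for systems.

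We use none of these results. Apart from textbook facts in analysis and geometry, the only theorem we quote is the injectivity of the unattenuated geodesic ray transform on a simple surface. The proof has three steps.

First, the difference of two solutions with the same data has a normal electric field and a tangential magnetic field on $\dM$. We prove a Carleman estimate for such fields. For a normal field, integration by parts gives a boundary term of the right sign at once. For a tangential field we compute the boundary term in two ways and add the results. The sum has the right sign up to an error involving the surface divergence. That error is controlled by the normal case, applied to the gradient of the normal component.

Second, we construct CGO solutions by solving the inhomogeneous Maxwell system on a closed manifold, with an antiperiodic condition in $x_1$. Third, we observe that one scalar combination of the equations for the CGO remainder does not contain the large parameter. Its weak limit expresses integrals of a scalar potential through the boundary values of the remainder. No CGO solution of an adjoint system is needed.

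Several ingredients are borrowed. Applying a boundary Carleman estimate to the difference of two solutions is the method of Bukhgeim and Uhlmann \cite{BU}, and the weight is convexified as in \cite{KSU}. The splitting that starts the proof of Lemma \ref{ibp} was used for Dirac operators by Salo and Tzou \cite[Section 2]{ST1}, and first and second order estimates are combined in \cite{ST2}. What we add is the treatment of the boundary terms. The rescaling in Lemma \ref{rescale} is a standard device \cite{CP,OS,KSaU}. The phase and scalar amplitude come from \cite{DKSaU}, and antiperiodicity is H\"ahner's idea \cite{Ha}. The leading polarization of our solutions, the two potentials that we recover, and the final elliptic system are those of \cite{OPS,OS,KSaU}. The induction on moments that avoids attenuation is a form of an argument in \cite{DKLS}. For partial data results under other hypotheses, see \cite{COS} (flat or spherical inaccessible boundary) and \cite{BMR} (parameters known near the boundary).

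\section{Reduction to a div-curl system}\label{sec:reduction}

Multiplying the metric by $c$ multiplies the Hodge star on $2$-forms by $c^{-1/2}$. Replacing $(\eps_j,\mu_j)$ by $c^{1/2}(\eps_j,\mu_j)$, we may therefore assume that $g=dx_1^2+g_0$. A slight enlargement of a simple surface is simple. After such an enlargement and a translation in $x_1$, we have
\[
M\subset\mathcal O:=(0,\ell)\times M_0^{\mathrm{int}}
\]
for some $\ell>0$. Embed $(M_0,g_0)$ in a closed oriented surface $\Sigma$. Since a change of orientation only changes the sign of $H$, we may orient $M$ as a subset of $\R\times\Sigma$. Extend $\eps_j,\mu_j$ to $C^3$ functions on $\R\times\Sigma$ that have positive real parts and are $\ell$-periodic in $x_1$. Their square roots are taken with the principal branch.

We identify $1$-forms with vector fields and write $\curl=*d$. The dot and cross products are complex bilinear, while $|\cdot|$ is the Hermitian norm. Put
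\[
Du=(\dv u,\curl u),\qquad \Delta=\operatorname{tr}\nabla^2 ,
\]
where $\nabla$ is the Levi-Civita connection. We use the standard formulas
\begin{align}
B\cdot\nabla_Au-A\cdot\nabla_Bu&=(A\times B)\cdot\curl u,\label{v1}\\
\nabla(A\cdot u)&=\nabla_Au+A\times\curl u+O(|\nabla A||u|),\label{v2}\\
\dv(A\times B)&=B\cdot\curl A-A\cdot\curl B,\label{v3}\\
\Delta u&=\nabla\dv u-\curl\curl u+\operatorname{Ric}(u).\label{v4}
\end{align}

The $L^2$ norm on the manifold under consideration is $\|\cdot\|$, and the $L^2$ norm on $\Gamma\subset\dM$ is $\|\cdot\|_\Gamma$. For $|\tau|\ge1$ let
\[
\|f\|_\tau^2=\|f\|^2+\tau^{-2}\|\nabla f\|^2 .
\]
Constants in $\lesssim$ and $O(\cdot)$ never depend on $\tau$. Multiplication by a fixed $C^1$ function is uniformly bounded in this norm. The trace inequality $\|f\|_\dM^2\lesssim\|f\|\|f\|_{H^1}$ gives
\begin{equation}\label{trace}
\|f\|_\dM^2\lesssim|\tau|\,\|f\|_\tau^2 .
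\end{equation}
Call a vector field $u$ \emph{normal} if $\nu\times u=0$ on all of $\dM$, and \emph{tangential} if $\nu\cdot u=0$ on all of $\dM$. For $H^1$ fields of either type, and for all $H^1$ fields on a closed manifold, Gaffney's inequality \cite[Section 2.1]{Sc} states that
\begin{equation}\label{gaffney}
\|\nabla u\|\lesssim\|Du\|+\|u\|.
\end{equation}

For $U=(E,H)$ define
\begin{align*}
LU&=(\curl H+i\omega\eps E,\ \curl E-i\omega\mu H),\\
PU&=(LU,\ \eps^{-1}\dv(\eps E),\ \mu^{-1}\dv(\mu H)).
\end{align*}
Thus \eqref{maxwell} reads $LU=0$. Since $\dv\curl=0$,
\begin{equation}\label{LtoP}
LU=(J,K)\quad\Longrightarrow\quad PU=\Big(J,\ K,\ \frac{\dv J}{i\omega\eps},\ -\frac{\dv K}{i\omega\mu}\Big).
\end{equation}
Up to the order of the components,
\begin{equation}\label{PD}
PU=(DE,DH)+WU,
\end{equation}
where $W$ has order zero and $C^2$ coefficients. A subscript $j$ on these operators refers to $(\eps_j,\mu_j)$.

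\begin{lemma}\label{rescale}
If $U=(E,H)\in H^2_{\mathrm{loc}}(\R\times\Sigma)$, then almost everywhere
\[
|\Delta(\eps^{1/2}E)|+|\Delta(\mu^{1/2}H)|\lesssim|\nabla PU|+|PU|+|U|.
\]
\end{lemma}

\begin{proof}
Write $\equiv$ for equality up to terms bounded by a constant times the right hand side. Then $\curl E\equiv0$, $\curl H\equiv0$ and $\curl\curl E\equiv i\omega\curl(\mu H)\equiv0$. With $A=\eps^{-1}\nabla\eps$, formulas \eqref{v4} and \eqref{v2} give
\[
\Delta E\equiv\nabla\dv E\equiv-\nabla(A\cdot E)\equiv-\nabla_AE .
\]
Hence $\Delta(\eps^{1/2}E)\equiv\eps^{1/2}(\Delta E+\nabla_AE)\equiv0$. The proof for $H$ is the same.
\end{proof}

Let $\mathcal B$ be the set of vector fields in $H^2(M)$ that vanish on $\tilde F$ and are either normal or tangential.

\begin{lemma}\label{data}
Under the hypotheses of Theorem \ref{main}, for every $U_1\in H^2(M)$ with $L_1U_1=0$ there is $U_2\in H^2(M)$ with $L_2U_2=0$ and $U_1-U_2\in\mathcal B\times\mathcal B$.
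\end{lemma}

\begin{proof}
Choose a solution $U_2$ with $tE_2=tE_1$ on $\dM$ and $tH_2=tH_1$ on $\tilde F$. On the boundary, $\nu\cdot\curl u=*_\dM d_\dM(tu)$ is determined locally by $tu$. Since the coefficients agree on $\dM$, equations \eqref{maxwell} give $\nu\cdot H_1=\nu\cdot H_2$ on $\dM$ and $\nu\cdot E_1=\nu\cdot E_2$ on $\tilde F$. So $E_1-E_2$ is normal, $H_1-H_2$ is tangential, and both vanish on $\tilde F$.
\end{proof}

\begin{remark}\label{symmetry}
From now on the measurements enter only through the conclusion of Lemma \ref{data}. The substitution $(E,H,\eps,\mu)\mapsto(H,-E,\mu,\eps)$ preserves both \eqref{maxwell} and $\mathcal B\times\mathcal B$. Everything that we deduce therefore remains true with $\eps_j$ and $\mu_j$ interchanged.
\end{remark}

\section{Carleman estimates and CGO solutions}\label{sec:cgo}

Let $X=\nabla x_1$, which is a parallel unit field, and write $\partial_1=\nabla_X$. Fix $p\in\partial M_0$. By simplicity, the polar normal coordinates $(r,\theta)$ centered at $p$ are smooth coordinates on $M_0^{\mathrm{int}}$, in which $g_0=dr^2+m(r,\theta)^2d\theta^2$ with $m>0$. On $\mathcal O$ put
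\[
\rho=x_1+ir,\qquad\zeta=\nabla\rho,\qquad n=X\times\nabla r,\qquad a=m^{-1/2}.
\]
The frame $(X,\nabla r,n)$ is positively oriented and orthonormal, and $\Delta\rho=i\,\partial_rm/m$. Therefore
\begin{equation}\label{frame}
\zeta\cdot\zeta=\zeta\cdot n=0,\qquad\zeta\times n=i\zeta,\qquad2\zeta\cdot\nabla a+(\Delta\rho)a=0 .
\end{equation}
The goal of this section is the following result.

\begin{theorem}\label{cgo}
Assume the hypotheses of Theorem \ref{main}, and let $\gamma_j=\eps_j^{1/2}$. For large $\tau>0$ there are solutions $U_j=(E_j,H_j)\in H^2(M)$ of $L_jU_j=0$, $j=1,2$, of the form
\begin{equation}\label{form}
E_j=\nabla(e^{-\tau\rho}a/\gamma_j)+e^{-\tau\rho}R_j/\gamma_j,\qquad
H_j=e^{-\tau\rho}(-\omega\gamma_ja\,n+S_j),
\end{equation}
where
\[
\|R_j\|+\|S_j\|\lesssim1,\qquad\|R_1-R_2\|_\dM\lesssim\tau^{-1/2}.
\]
\end{theorem}

We will construct $U_1$. The solution $U_2$ is then supplied by Lemma \ref{data}, and its form follows from a Carleman estimate.

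\subsection{The Carleman estimate}

\begin{prop}\label{carleman}
For large $\tau>0$ and all $U\in\mathcal B\times\mathcal B$,
\[
\|e^{\tau x_1}U\|_\tau+\tau^{1/2}\|e^{\tau x_1}U\|_\dM\lesssim\|e^{\tau x_1}PU\|_\tau .
\]
\end{prop}

The proof uses the weight
\[
\phi=\tau x_1+sx_1^2/2,\qquad1\le s\le\tau .
\]
On $M$ we have $\tau\le\phi'\le(1+\ell)\tau$ and $\phi''=s$. Until $s$ is fixed at the end of this subsection, all constants are also independent of $s$. We write $\Div u$ for the divergence on $\dM$ of a tangential field $u$.

\begin{lemma}\label{ibp}
Let $u\in H^2(M)$ be a vector field, let $v=e^\phi u$, and let $\tau$ be large.
\begin{enumerate}
\item[(a)] If $u$ is normal, then
\[
s\|v\|^2+\tau\|v\|_\dM^2\lesssim\|e^\phi Du\|^2+\tau\|v\|_{\tilde F}^2 .
\]
\item[(b)] If $u$ is tangential, the same estimate holds after adding
\[
\tau^{-1}\|e^\phi\Div u\|_\dM^2+\tau^{-1}\|e^\phi\curl u\|_\dM^2
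\]
to the right hand side.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $u$ is real. Put $v_1=X\cdot v$ and $\nu_1=X\cdot\nu$, and let $T=X-\nu_1\nu$ be the tangential part of $X$ on $\dM$. We have $X\times(X\times v)=v_1X-v$, and $X\times\curl v=\nabla v_1-\partial_1v$ by \eqref{v2}. Hence
\[
e^\phi\big[(\dv u)X-X\times\curl u\big]=\partial_1v+\big[(\dv v)X-\nabla v_1-\phi'v\big].
\]
The two terms on the left are orthogonal, so the left side has length at most $|e^\phi Du|$. Squaring and keeping only the cross term on the right, we get
\begin{align*}
|e^\phi Du|^2&\ge2(\partial_1v_1)\dv v-2\partial_1v\cdot\nabla v_1-\phi'\partial_1|v|^2\\
&=s|v|^2+\dv\big[2(\partial_1v_1)v-2(v\cdot\nabla v_1)X-\phi'|v|^2X\big].
\end{align*}
Integration over $M$ gives
\begin{equation}\label{basic}
s\|v\|^2-\int_\dM\phi'\nu_1|v|^2+2I\le\|e^\phi Du\|^2,\qquad
I=\int_\dM\big[(\nu\cdot v)X-\nu_1v\big]\cdot\nabla v_1 .
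\end{equation}
The function $\nu_1$ is negative on the compact set $\dM\setminus\tilde F$. Thus there are $c_0,C>0$ such that
\begin{equation}\label{sign}
-\int_\dM\phi'\nu_1^k|v|^2\ge c_0\tau\|v\|_\dM^2-C\tau\|v\|_{\tilde F}^2,\qquad k=1,3.
\end{equation}

(a) Write $v=\lambda\nu$ on $\dM$. Integrating by parts on the closed surface $\dM$, we find
\[
I=\int_\dM\lambda\,T(\lambda\nu_1)=\int_\dM\Big(\tfrac12\nu_1T(\lambda^2)+\lambda^2\,T\nu_1\Big)=O(\|v\|_\dM^2).
\]
The claim follows from \eqref{basic} and \eqref{sign} with $k=1$.

(b) Now $I=-\int_\dM\nu_1\,v\cdot\nabla v_1$. We compute $I$ in two ways, up to errors of size
\[
\mathcal E=\|v\|_\dM\big(\|v\|_\dM+\|e^\phi\Div u\|_\dM+\|e^\phi\curl u\|_\dM\big).
\]
First, since $\Div v=\phi'v_1+e^\phi\Div u$,
\begin{equation}\label{I1}
I=\int_\dM v_1\Div(\nu_1v)=\int_\dM\phi'\nu_1v_1^2+O(\mathcal E).
\end{equation}
Second, $v_1=T\cdot v$ on $\dM$. Differentiating this along the tangent field $v$ and using \eqref{v1} gives
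\[
v\cdot\nabla v_1=T\cdot\nabla_vv+O(|v|^2)=\tfrac12T(|v|^2)+(v\times T)\cdot\curl v+O(|v|^2).
\]
The term $T(|v|^2)$ contributes $O(\|v\|_\dM^2)$ to $I$, as in (a). Moreover $\curl v=\phi'X\times v+e^\phi\curl u$ and $(v\times T)\cdot(X\times v)=v_1^2-(1-\nu_1^2)|v|^2$. Therefore
\begin{equation}\label{I2}
I=\int_\dM\phi'\nu_1\big[(1-\nu_1^2)|v|^2-v_1^2\big]+O(\mathcal E).
\end{equation}
When \eqref{I1} and \eqref{I2} are added, the terms with $v_1^2$ cancel, and \eqref{basic} becomes
\[
s\|v\|^2-\int_\dM\phi'\nu_1^3|v|^2\le\|e^\phi Du\|^2+O(\mathcal E).
\]
Now use \eqref{sign} with $k=3$, and apply Young's inequality to $\mathcal E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{carleman}]
Let $u\in\mathcal B$ and $v=e^\phi u$. We claim that
\begin{equation}\label{claim}
s\|v\|^2+\tau\|v\|_\dM^2\lesssim\|e^\phi Du\|_\tau^2+\|v\|_\tau^2 .
\end{equation}
If $u$ is normal, this follows from Lemma \ref{ibp}(a).

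Suppose that $u$ is tangential. Extend $\nu$ to a smooth field on $M$ with $\nabla_\nu\nu=0$ on $\dM$, and let $w=\nu\cdot u\in H^2\cap H^1_0$. Then
\begin{equation}\label{dnw}
\partial_\nu w=\dv u-\Div u\quad\text{on }\dM .
\end{equation}
The field $\nabla w$ is normal and $D\nabla w=(\Delta w,0)$, so Lemma \ref{ibp}(a) gives
\begin{equation}\label{dirichlet}
\tau\|e^\phi\partial_\nu w\|_\dM^2\lesssim\|e^\phi\Delta w\|^2+\tau\|e^\phi\partial_\nu w\|_{\tilde F}^2 .
\end{equation}
(The lemma gives this for smooth $w$ vanishing on $\dM$, and such functions are dense in $H^2\cap H_0^1$.) On the open set $\tilde F$ we have $\Div u=0$, hence $\partial_\nu w=\dv u$. Also $|\Delta w|\lesssim|\nabla Du|+|\nabla u|+|u|$ by \eqref{v4}. Combining \eqref{dnw}, \eqref{dirichlet} and \eqref{trace}, and using $|\nabla\phi|\lesssim\tau$, we obtain
\begin{align*}
\tau^{-1}\|e^\phi\Div u\|_\dM^2+\tau^{-1}\|e^\phi\curl u\|_\dM^2
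&\lesssim\tau^{-2}\|e^\phi\Delta w\|^2+\tau^{-1}\|e^\phi Du\|_\dM^2\\
&\lesssim\|e^\phi Du\|_\tau^2+\|v\|_\tau^2 .
\end{align*}
Lemma \ref{ibp}(b) now proves \eqref{claim}.

By \eqref{gaffney}, $\|v\|_\tau\lesssim\|v\|+\tau^{-1}\|e^\phi Du\|$. Since $s\le\tau$, we may replace $s\|v\|^2$ by $s\|v\|_\tau^2$ in \eqref{claim}. Applying the result to both components of $U$ and using \eqref{PD} gives
\[
s\|e^\phi U\|_\tau^2+\tau\|e^\phi U\|_\dM^2\lesssim\|e^\phi PU\|_\tau^2+\|e^\phi U\|_\tau^2 .
\]
Fix $s$ so large that the last term is absorbed. Then $e^{sx_1^2/2}$ is a fixed smooth positive factor, and it can be removed from all the norms.
\end{proof}

\subsection{Construction of the amplitude}

We omit the index $j$. Let $\gamma=\eps^{1/2}$ and $z=e^{-\tau\rho}a$, and define on $\mathcal O$ the $C^2$ pair
\[
U^0=(E^0,H^0)=\big(\nabla(z/\gamma),\ -\omega\gamma z\,n\big).
\]

\begin{lemma}\label{amplitude}
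We have $PU^0=e^{-\tau\rho}G$, where $G=(G^1,G^2,G^3,G^4)$ is given by
\begin{align*}
G^1&=i\omega\eps\nabla(a/\gamma)-\omega\curl(\gamma a\,n),&G^2&=i\omega^2\mu\gamma a\,n,\\
G^3&=\eps^{-1}(\gamma\Delta a-a\Delta\gamma),&G^4&=-\omega\mu^{-1}\dv(\mu\gamma a\,n).
\end{align*}
In particular $G$ is independent of $\tau$, with $G^1,G^2\in C^2$ and $G^3,G^4\in C^1$.
\end{lemma}

\begin{proof}
We use \eqref{frame}. In the first component, the derivatives of the exponential contribute $\tau\omega\gamma z(\zeta\times n-i\zeta)=0$. The second formula follows from $\curl E^0=0$. For the third, $\dv(\eps E^0)=\gamma\Delta z-z\Delta\gamma$ and $\Delta z=e^{-\tau\rho}\Delta a$. The fourth follows from $\zeta\cdot n=0$.
\end{proof}

\subsection{Construction of the remainder}

Consider the closed manifold $N=(\R/2\ell\mathbb Z)\times\Sigma$. Let $H^k_{\mathrm{ap}}$ be the space of functions, vector fields or pairs of vector fields in $H^k(N)$ that are antiperiodic:
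\[
v(x_1+\ell,x')=-v(x_1,x').
\]
The operators
\[
\Delta_\tau=e^{\tau x_1}\Delta e^{-\tau x_1},\qquad L_\tau=e^{\tau x_1}Le^{-\tau x_1},\qquad P_\tau=e^{\tau x_1}Pe^{-\tau x_1}
\]
have $\ell$-periodic coefficients, so they act on $N$ and preserve antiperiodicity.

\begin{lemma}\label{periodic}
For real $\tau$ and $v\in H^2_{\mathrm{ap}}$ we have $|\tau|\,\|v\|\lesssim\|\Delta_\tau v\|$.
\end{lemma}

\begin{proof}
We have $\Delta_\tau=(\Delta+\tau^2)-2\tau\partial_1$. The first term is symmetric and commutes with the skew-symmetric operator $\partial_1$. Taking the real part of the $L^2$ inner product of $\Delta_\tau v$ with $\partial_1v$ therefore gives $2|\tau|\|\partial_1v\|\le\|\Delta_\tau v\|$. The Fourier series of $v$ in $x_1$ has no constant term, so $\|v\|\le(\ell/\pi)\|\partial_1v\|$.
\end{proof}

\begin{prop}\label{solve}
For large $|\tau|$, every pair $v\in H^2_{\mathrm{ap}}$ satisfies
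\begin{equation}\label{apriori}
\|v\|_\tau\lesssim\|P_\tau v\|_\tau ,
\end{equation}
and for every pair $f\in H^2_{\mathrm{ap}}$ the equation $L_\tau v=f$ has a solution $v\in H^2_{\mathrm{ap}}$.
\end{prop}

\begin{proof}
Write $v=(v^E,v^H)$. Apply Lemma \ref{periodic} to $\eps^{1/2}v^E$ and $\mu^{1/2}v^H$, and then Lemma \ref{rescale} to $e^{-\tau x_1}v$. This gives
\[
|\tau|\,\|v\|\lesssim|\tau|\,\|P_\tau v\|_\tau+\|v\|,
\]
and the last term is absorbed for large $|\tau|$. By \eqref{gaffney} and \eqref{PD}, $\|\nabla v\|\lesssim\|P_\tau v\|+|\tau|\|v\|$. This proves \eqref{apriori}.

The formal transpose of $L_\tau$ for the bilinear pairing $\int_Nv\cdot w$ is $L_{-\tau}$. By \eqref{apriori} and \eqref{LtoP}, all smooth antiperiodic $w$ satisfy $\|w\|\le C_\tau\|L_{-\tau}w\|_{H^2}$. Hence $L_{-\tau}w\mapsto\int_Nf\cdot w$ is a well defined bounded functional on a subspace of $H^2_{\mathrm{ap}}$. The Hahn--Banach theorem yields $v\in H^{-2}_{\mathrm{ap}}$ with $L_\tau v=f$.

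Since $\eps,\mu\in C^3$, formulas \eqref{LtoP} and \eqref{PD} extend by continuity to fields in $H^{-2}$. The first shows that $P_\tau v\in H^1$. If $v\in H^k$ for an integer $-2\le k\le1$, the second shows that $Dv^E,Dv^H\in H^k$. Then $\Delta v\in H^{k-1}$ by \eqref{v4}, so $v\in H^{k+1}$ by elliptic regularity. It follows that $v\in H^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cgo}]
Let $U_j^0$ and $G_j$ be as in Lemma \ref{amplitude} for the parameters $(\eps_j,\mu_j)$. Choose $\chi\in C_c^\infty(\mathcal O)$ equal to $1$ near $M$. Apply Proposition \ref{solve} for $(\eps_1,\mu_1)$, taking for $f$ the antiperiodic extension of $-\chi e^{-i\tau r}(G_1^1,G_1^2)$, and put $V_1=e^{-\tau x_1}v$. Then $L_1V_1=-\chi L_1U_1^0$ in $(0,\ell)\times\Sigma$. By \eqref{LtoP}, in that set
\[
e^{\tau x_1}P_1V_1=-e^{-i\tau r}\Big[\chi G_1+\Big(0,\ 0,\ \frac{\nabla\chi\cdot G_1^1}{i\omega\eps_1},\ -\frac{\nabla\chi\cdot G_1^2}{i\omega\mu_1}\Big)\Big].
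\]
The bracket is $C^1$, compactly supported in $\mathcal O$, and independent of $\tau$. So \eqref{apriori} gives $\|e^{\tau x_1}V_1\|_\tau\lesssim1$.

From now on we work on $M$, where $U_1=U_1^0+V_1$ is an $H^2$ solution of $L_1U_1=0$. Take $U_2$ from Lemma \ref{data}, and set $V_2=U_2-U_2^0$ and $V=V_1-V_2$. Since $\eps_1$ and $\eps_2$ agree to first order on $\dM$, we have $U_1^0=U_2^0$ there. Thus $V$ has the same boundary values as $U_1-U_2$, and $V\in\mathcal B\times\mathcal B$. Since $P_jV_j=-e^{-\tau\rho}G_j$ in $M$,
\[
P_2V=(W_2-W_1)V_1+e^{-\tau\rho}(G_2-G_1).
\]
Hence $\|e^{\tau x_1}P_2V\|_\tau\lesssim1$, and Proposition \ref{carleman} gives
\[
\|e^{\tau x_1}(V_1-V_2)\|+\tau^{1/2}\|e^{\tau x_1}(V_1-V_2)\|_\dM\lesssim1 .
\]
Define $R_j$ and $S_j$ by $V_j=e^{-\tau\rho}(R_j/\gamma_j,S_j)$. As $\gamma_1=\gamma_2$ on $\dM$, the stated bounds follow.
\end{proof}

\section{Recovery of coefficients}\label{sec:recovery}

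We quote the following classical result. For smooth functions it is due to Mukhometov \cite{Mu}. It extends to $L^2$ because the normal operator of the ray transform is elliptic; see \cite{SU} or \cite[Chapters 4 and 8]{PSU}.

\begin{theorem}\label{xray}
Let $(M_0,g_0)$ be a simple surface, and let $f\in L^2(M_0)$ have compact support in the interior. Suppose that for almost every inward unit vector at $\partial M_0$, the integral of $f$ over the maximal geodesic with that initial vector is zero. Then $f=0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Define
\[
q_j=\frac{\Delta\gamma_j}{\gamma_j}-\omega^2\eps_j\mu_j .
\]

\emph{Step 1: an integral identity.} Take the solutions of Theorem \ref{cgo}, and a sequence $\tau\to\infty$ along which $R_1,S_1,R_2,S_2$ converge weakly in $L^2(M)$. Omit the index $j$ for the moment, and let $A=\gamma^{-1}\nabla\gamma$. By \eqref{form} and Lemma \ref{amplitude}, the first three components of $PU=0$ read
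\begin{align}
\curl S-\tau\zeta\times S+i\omega\gamma R&=-G^1,\label{e1}\\
\curl R-\tau\zeta\times R-A\times R-i\omega\mu\gamma S&=-i\omega^2\eps\mu a\,n,\label{e2}\\
\dv R-\tau\zeta\cdot R+A\cdot R&=a\gamma^{-1}\Delta\gamma-\Delta a.\label{e3}
\end{align}
Dividing \eqref{e1} and \eqref{e2} by $\tau$, we see that $\zeta\times S$ and $\zeta\times R$ tend to zero in distributions. Thus the weak limits of $R$ and $S$ are pointwise multiples of $\zeta$.

Take the dot product of \eqref{e2} with $-in$ and add it to \eqref{e3}. The terms with $\tau$ cancel, because $n\cdot(\zeta\times R)=-i\zeta\cdot R$ by \eqref{frame}. What remains is
\begin{equation}\label{transport}
\dv R-i\,n\cdot\curl R+A\cdot(R+iR\times n)-\omega\mu\gamma\,n\cdot S=qa-\Delta a .
\end{equation}
Let $\psi=a\rho^kb(\theta)$, where $k\ge0$ is an integer and $b\in C^\infty(S^1)$. Multiply \eqref{transport} by $\psi$ and integrate by parts, using \eqref{v3}:
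\begin{align*}
\int_M(qa-\Delta a)\psi={}&\int_\dM\psi\,\nu\cdot(R-iR\times n)-\int_MR\cdot\big(\nabla\psi+i\curl(\psi n)\big)\\
&+\int_M\psi\,\big[A\cdot(R+iR\times n)-\omega\mu\gamma\,n\cdot S\big].
\end{align*}
The last two integrands vanish when $R$ and $S$ are multiples of $\zeta$. Indeed, $\zeta+i\zeta\times n=0$ and $n\cdot\zeta=0$. Also, by \eqref{v3}, \eqref{frame} and $\zeta\cdot\nabla(\rho^kb)=0$,
\[
\zeta\cdot\big(\nabla\psi+i\curl(\psi n)\big)=\zeta\cdot\nabla\psi+i\dv(\psi\,n\times\zeta)=2\zeta\cdot\nabla\psi+(\Delta\rho)\psi=0 .
\]
By weak convergence, it follows that
\[
\int_M(q_ja-\Delta a)\psi=\lim_{\tau\to\infty}\int_\dM\psi\,\nu\cdot(R_j-iR_j\times n),\qquad j=1,2 .
\]
The two limits are equal, since $\|R_1-R_2\|_\dM\to0$. The volume element is $a^{-2}\,dx_1\,dr\,d\theta$, so
\begin{equation}\label{moments}
\int_M(q_1-q_2)(x_1+ir)^k\,b(\theta)\,dx_1\,dr\,d\theta=0
\end{equation}
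for all $k$ and $b$, and for every center $p\in\partial M_0$.

\emph{Step 2: equality of the potentials.} Let $Q$ equal $q_1-q_2$ on $M$ and zero elsewhere, and put
\[
f_k(x')=\int_\R x_1^k\,Q(x_1,x')\,dx_1 .
\]
These functions are bounded and compactly supported in $M_0^{\mathrm{int}}$. Suppose that $f_l=0$ for all $l<k$, which is no condition when $k=0$. Expanding the power in \eqref{moments} gives $\iint f_k(r,\theta)b(\theta)\,dr\,d\theta=0$ for all $b$. So for every $p$, we have $\int f_k(r,\theta)\,dr=0$ for almost every $\theta$. Theorem \ref{xray} shows that $f_k=0$. By induction all the moments $f_k$ vanish, and the Weierstrass approximation theorem gives $q_1=q_2$ in $M$.

Let $\sigma_j=\mu_j^{1/2}$. By Remark \ref{symmetry}, the functions $\tilde q_j=\sigma_j^{-1}\Delta\sigma_j-\omega^2\eps_j\mu_j$ also agree in $M$.

\emph{Step 3: equality of the parameters.} Both pairs $(\gamma_j,\sigma_j)$ now solve the same system in $M$,
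\[
\Delta\gamma=q_1\gamma+\omega^2\gamma^3\sigma^2,\qquad\Delta\sigma=\tilde q_1\sigma+\omega^2\gamma^2\sigma^3 .
\]
Hence $y=(\gamma_1-\gamma_2,\sigma_1-\sigma_2)$ satisfies $|\Delta y|\lesssim|y|$. Since $y$ and $\nabla y$ vanish on $\dM$, the extension of $y$ by zero is in $H^2$. Lemma \ref{periodic}, applied to the antiperiodic extension of $e^{\tau x_1}y$, gives
\[
\tau\|e^{\tau x_1}y\|\lesssim\|e^{\tau x_1}\Delta y\|\lesssim\|e^{\tau x_1}y\|.
\]
Taking $\tau$ large, we conclude that $y=0$. Thus $\eps_1=\eps_2$ and $\mu_1=\mu_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $y_1=-\log|x-x_0|$ and $y'=(x-x_0)/|x-x_0|$. In these coordinates the Euclidean metric is $e^{-2y_1}(dy_1^2+g_{S^2})$. A plane strictly separates $x_0$ from $\overline\Omega$, so $y'$ maps $\overline\Omega$ into a closed spherical cap smaller than a hemisphere. Such a cap is simple. Finally, $\langle dy_1,\nu\rangle\ge0$ exactly where $(x-x_0)\cdot\nu\le0$, so Theorem \ref{main} applies.
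\end{proof}

\end{document}
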